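\documentclass[english,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{babel}

\newtheorem{statement}{}[section]
\newenvironment{lemma}{\begin{statement}{\bf Lemma.}}{\end{statement}}
\newenvironment{theorem}{\begin{statement}{\bf Theorem.}}{\end{statement}}
\newenvironment{proposition}{\begin{statement}{\bf Proposition.}}{\end{statement}}
\newenvironment{corollary}{\begin{statement}{\bf Corollary.}}{\end{statement}}
\newenvironment{definition}{\begin{statement}{\bf Definition.}}{\end{statement}}
\newenvironment{question}{\begin{statement}{\bf Question.}}{\end{statement}}
\newenvironment{example}{\begin{statement}{\bf Example.}\rm}{\end{statement}}
\newenvironment{remark}{\begin{statement}{\bf Remark.}\rm}{\end{statement}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
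\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sW}{\mathcal{W}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\title{Cartan--Fubini extension for webs of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Fano manifold of Picard number one with very ample anticanonical bundle,
and suppose that its minimal rational curves have trivial normal bundle.
We prove that the web of these curves, restricted to an arbitrarily small open set, determines $X$:
every local equivalence between two such webs extends to an isomorphism.
For these manifolds this settles what remains of a question of Hwang and Mok.
Hwang has shown that extension can fail if only some components of the family are used.
We prove that every such failure comes from a double cover.
\end{abstract}

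\maketitle

\section{Introduction}

\subsection{Motivation}

Let $X$ be a complex Fano manifold of Picard number one and dimension $n \geq 3$.
The Cartan--Fubini type extension theorem of Hwang and Mok \cite{HM01, HM04}
recovers $X$ from the germs of its minimal rational curves in a small Euclidean open set.
Their method needs infinitely many minimal rational curves through a general point.
They asked what happens if there are only finitely many \cite[p.566]{HM01}, \cite[Question 5]{Hwa01},
that is, if the curves have trivial normal bundle.
This is the situation of every smooth complete intersection of index one or two.

The smooth rational curves $C \subset X$ with trivial normal bundle form a smooth open subset
of the Hilbert scheme, of dimension $n-1$.
We call a non-empty union $\sW$ of its components a {\em web} on $X$,
and we say that $\sW$ is {\em complete} if it contains all the components.
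Near a general point of $X$ the members of $\sW$ are the leaves of finitely many distinct foliations
$\sF_1, \ldots, \sF_d$.
A {\em local equivalence} from $(X,\sW)$ to $(X',\sW')$ is a biholomorphic map
between connected Euclidean open subsets of $X$ and $X'$ that, near a general point,
induces a bijection between the two sets of foliations.
The strongest result known so far is the following.

\begin{theorem} \cite[Thm.1.2, Thm.1.3 and Sect.6]{Hwa17} \label{theoremhwang}
Let $\sW$ and $\sW'$ be webs on Fano manifolds $X$ and $X'$ of Picard number one and dimension at least three,
and let $\varphi$ be a local equivalence.
\begin{enumerate}
\item[a)] For every foliation $\sF_i$ of $\sW$ there is a foliation $\sF_j$ of $\sW$
such that $\sF_i+\sF_j$ is not integrable.
\item[b)] The graph of $\varphi$ is contained in a subvariety of $X \times X'$
that is generically finite over both factors.
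\item[c)] If $\sW$ and $\sW'$ consist of lines for some projective embeddings of $X$ and $X'$,
then $\varphi$ extends to an isomorphism $X \simeq X'$.
\end{enumerate}
\end{theorem}

For conics the conclusion of c) is false: Hwang obtains counterexamples by pulling back the lines of a cubic threefold
to two different double covers (Example \ref{examplehwang}).
So for manifolds of index one we only have the correspondence given by b), with no information on its degree.
However the webs in these counterexamples are made of very special conics.
The purpose of this paper is to show that such double covers are the only obstruction,
and that it disappears once all the conics are taken into account.

\subsection{Setup and main results}

Suppose that $-K_X$ is very ample. A free rational curve has anticanonical degree at least two,
and those of degree two are conics with trivial normal bundle.
So the complete web, if it is not empty, consists of all the free rational curves of minimal degree.
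After Hwang's example the question of Hwang and Mok takes the following form.

\begin{question} \label{questionmain}
Does every local equivalence between complete webs extend to an isomorphism?
For arbitrary webs, which correspondences occur in Theorem \ref{theoremhwang},b)?
\end{question}

Our main theorem answers the first part.

\begin{theorem} \label{theoremmain}
Let $X$ and $X'$ be Fano manifolds of Picard number one and dimension at least three
such that $-K_X$ and $-K_{X'}$ are very ample.
Let $\sW$ and $\sW'$ be complete webs on $X$ and $X'$.
Then every local equivalence from $(X,\sW)$ to $(X',\sW')$ extends to an isomorphism $X \simeq X'$.
\end{theorem}

For instance, a local equivalence between the webs of conics of two smooth hypersurfaces of degree $n+1$ in $\PP^{n+1}$
is a projective transformation. The hypersurfaces do not have to be general.

For the second part of the question we use only that $h^0(X,-K_X) \geq 4$.
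This holds if $-K_X$ is very ample, and by Riemann--Roch it holds for every Fano threefold.
We will see that there is then at most one involution $\sigma \neq \mathrm{id}$ of $X$
mapping every member of $\sW$ to itself. We call it the {\em reflection} of $\sW$ and set
$$
X_\sW := \begin{cases} X/\sigma & \text{if $\sW$ has a reflection $\sigma$,} \\ X & \text{otherwise.} \end{cases}
$$
Denote by $r : X \to X_\sW$ the quotient map.

\begin{theorem} \label{theoremclassification}
Let $\sW$ and $\sW'$ be webs on Fano manifolds $X$ and $X'$ of Picard number one and dimension at least three,
and let $\varphi$ be a local equivalence.
\begin{enumerate}
\item[a)] Suppose that for each of the two webs, the members through a general point have no other point in common.
Then $\varphi$ extends to an isomorphism $X \simeq X'$.
\item[b)] Suppose that $h^0(X,-K_X) \geq 4$ and $h^0(X',-K_{X'}) \geq 4$.
Then there is an isomorphism $\psi : X_\sW \to X'_{\sW'}$ such that $\psi \circ r = r' \circ \varphi$.
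\end{enumerate}
\end{theorem}

Two distinct lines meet at most once, so a) contains Theorem \ref{theoremhwang},c).
Statement b) also determines the morphisms between these manifolds.

\begin{corollary} \label{corollarymorphisms}
Let $f : X \to X'$ be a surjective morphism between Fano manifolds of Picard number one and dimension at least three,
with $h^0(X,-K_X) \geq 4$ and $h^0(X',-K_{X'}) \geq 4$.
Suppose that $X'$ contains a smooth rational curve with trivial normal bundle.
Then $f$ is an isomorphism, or a double cover branched along a smooth member of $|-K_{X'}|$.
\end{corollary}

For threefolds, results of this kind are due to Schuhmann \cite{Sch99} and Amerik \cite{Ame04}.
In higher dimension the case $X=X'$ is treated in \cite{HM03},
and the case where $X$ carries a web of lines in \cite[Thm.1.8]{Hwa17}.

Our proofs rely on parts a) and b) of Theorem \ref{theoremhwang}.
As in \cite{HM01, Hwa17} we then study the ramification of the correspondence and use that $X$ is simply connected.
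Hwang describes the obstruction at this step by his notion of a pleated web,
and removes it by an argument specific to lines.
We proceed differently. Ramification produces a local self-equivalence $g$ such that $x$ and $g(x)$ lie on a common member of the web.
A computation of the canonical class along degenerate members shows that they then lie on {\em exactly the same} members.
This symmetry yields the reflection. Finally an equivariant bend-and-break argument produces a conic that the reflection does not preserve.

If $-K_X$ is not very ample, free rational curves of degree two need not be smooth.
Webs of singular curves are not treated here.

\subsection{Notation and basic definitions}

The ground field is $\C$. For rational curves and their deformations see \cite{Kol96, Deb01},
for stable maps see \cite{FP97}.
From now on $X$ and $X'$ are Fano manifolds of Picard number one and dimension $n \geq 3$,
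with webs $\sW$ and $\sW'$. The degree of a curve is its anticanonical degree, so the members of a web have degree two.
We write
$$
\xymatrix{ \sU \ar[d]_{q} \ar[r]^{p} & X \\ \sW & }
$$
for the universal family, and $p_i : \sU_i \to X$ for its restriction to a component $\sW_i \subset \sW$.
Objects attached to $\sW'$ get a prime.
The map $q$ is smooth and proper, and $p$ is \'etale since the normal bundles are trivial.
A prime divisor in $\sU_i$ is {\em horizontal} if it dominates $\sW_i$.

\begin{lemma} \label{lemmabasic}
Let $\sW_i$ be a component of $\sW$.
\begin{enumerate}
\item[a)] A general member of $\sW_i$ avoids any given closed subset of codimension at least two.
\item[b)] If $\Sigma \subset X$ is a prime divisor, then $p_i^{-1}(\Sigma)$ has a horizontal component.
\item[c)] A rational map from $X$ to a projective variety that is constant on the general members of $\sW_i$ is constant.
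In particular $\deg p_i \geq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The preimage of the subset in a) has dimension at most $n-2$, so it does not dominate $\sW_i$.
Statement b) holds because $\Sigma$ is ample.
In c) a general member avoids the indeterminacy locus, so it has degree zero on the linear system defining the map.
Since the Picard number is one, this linear system is trivial.
If $p_i$ were birational, the map $q \circ p_i^{-1}$ would contradict this.
\end{proof}

\begin{remark} \label{remarkmeridian}
A Fano manifold is simply connected \cite[Cor.4.18]{Deb01}.
So if $X^\circ \subset X$ is a dense Zariski open subset, the group $\pi_1(X^\circ)$ is generated by
the conjugates of the {\em meridians}, the small loops around general points of the prime divisors in $X \setminus X^\circ$.
Hence a transitive $\pi_1(X^\circ)$-set on which all meridians act trivially has only one element.
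\end{remark}

\section{The correspondence associated to a local equivalence} \label{sectioncorrespondence}

\subsection{Local structure along a divisor}

Let $\varphi$ be a local equivalence from $(X,\sW)$ to $(X',\sW')$,
and let $\Gamma$ be a desingularisation of the Zariski closure of its graph.
By Theorem \ref{theoremhwang},b) the projections
$$
\pi : \Gamma \to X, \qquad \pi' : \Gamma \to X'
$$
are generically finite. By construction the map $(\pi,\pi')$ is generically injective.
The pull-backs of the two webs agree on a Euclidean open subset of $\Gamma$, so being algebraic they agree at every general point.

Let $V$ be a connected component of $\sU \times_X \Gamma$. It is \'etale over $\Gamma$ and dominates some $\sU_i$.
The fibres of $V \to \sW_i$ are the leaves of one of the foliations pulled back from $\sW$,
hence of one of those pulled back from $\sW'$.
This defines a dominant rational map over $X'$ from $V$ to some $\sU'_j$.
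The fields $\C(\sW_i)$ and $\C(\sW'_j)$ have the same algebraic closure in $\C(V)$,
namely the field of functions that are constant along the leaves. Choosing a model $B$ of this field we obtain a commutative diagram
\begin{equation} \label{diagramlift}
\xymatrix{
\sU_i \ar[d]_{q} & V \ar[l] \ar@{-->}[r] \ar@{-->}[d] & \sU'_j \ar[d]^{q'} \\
\sW_i & B \ar@{-->}[l] \ar@{-->}[r] & \sW'_j }
\end{equation}
whose horizontal arrows are generically finite, and where $V \dashrightarrow B$ has irreducible general fibres.
Every component of $\sW$ and every component of $\sW'$ appears for some choice of $V$.

\begin{lemma} \label{lemmalocal}
Let $D \subset \Gamma$ be a prime divisor such that $\pi(D)$ is a divisor.
\begin{enumerate}
\item[a)] The image $\pi'(D)$ is a divisor. We denote by $e$ and $e'$ the ramification indices of $\pi$ and $\pi'$ along $D$.
\item[b)] Let $z \in D$ be a general point, and let $\tau$ and $\tau'$ generate the groups of local deck transformations
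of $\pi$ and $\pi'$ at $z$. For every component $\sW_i$ there are coordinates $(w,y) \in \C \times \C^{n-1}$ at $z$
such that $D=\{w=0\}$, both $\tau$ and $\tau'$ preserve $y$,
and $\pi$ maps each disc $\{y=\mathrm{const}\}$ into a member of $\sW_i$.
\item[c)] The integers $e$ and $e'$ are coprime.
\end{enumerate}
The same statements hold with $X$ and $X'$ exchanged.
\end{lemma}

\begin{proof}
By Lemma \ref{lemmabasic},b) there is a horizontal divisor $\Xi \subset \sU_i$ over $\pi(D)$.
Choose a component $E$ of $\Xi \times_X D$ dominating both $\Xi$ and $D$,
and let $V$ be the component of $\sU_i \times_X \Gamma$ containing it.
The valuation $\ord_E$ is trivial on $\C(\sW_i)$, hence on $\C(B)$ and on $\C(\sW'_j)$.
Since $q'$ is proper, $E$ maps dominantly to a horizontal divisor $\Xi' \subset \sU'_j$.
Since $p'$ is \'etale, this proves a).

Take a general point of $E$. The horizontal arrows in the bottom row of \eqref{diagramlift} are local isomorphisms at its image,
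so we can use the same local coordinates $y$ on $\sW_i$, $B$ and $\sW'_j$.
Their pull-backs restrict to coordinates on $\Xi$, $E$ and $\Xi'$.
Add local equations $u$, $w$ and $u'$ of these three divisors.
As $p$, $V \to \Gamma$ and $p'$ are \'etale, we get coordinates on $X$, $\Gamma$ and $X'$ in which
$$
\pi(w,y)=(w^{e} \cdot \mathrm{unit},\, y), \qquad \pi'(w,y)=(w^{e'} \cdot \mathrm{unit},\, y).
$$
This proves b).

For c) we follow the idea of \cite{Hwa17} of projecting the other foliations to the space of leaves.
Let $\sF$ be the foliation $\{y=\mathrm{const}\}$.
At a general point near $z$, each of the other $d-1$ foliations $\sF_k$ is mapped by $dy$ to a point of $\PP^{n-2}$.
Together they define a meromorphic map $\theta$ from a neighbourhood of $z$ to $\Sym^{d-1} \PP^{n-2}$.
It is invariant under $\tau$ and $\tau'$, since these preserve $y$ and the pulled-back web.
Now $\sF+\sF_k$ is integrable if and only if the point $dy(\sF_k)$ is constant along the leaves of $\sF$.
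So by Theorem \ref{theoremhwang},a) the map $\theta$ is not constant on a general disc $\{y=\mathrm{const}\}$.

The automorphisms of the germ $(\C,0)$ preserving a non-constant meromorphic function form a finite cyclic group,
and such an automorphism is determined by its derivative at $0$.
Suppose that a prime $\ell$ divides $e$ and $e'$.
Take the power of $\tau$ and the power of $\tau'$ that act by $\exp(2\pi i/\ell)$ on the normal bundle of $D$.
They agree on a general disc, so they are equal.
Thus $(\pi,\pi')$ is invariant under a non-trivial local automorphism, although it is generically injective.
This contradiction proves c).
\end{proof}

\subsection{The basic example}

\begin{example} \cite[Ex.1.7]{Hwa17} \label{examplehwang}
Let $Y \subset \PP^4$ be a smooth cubic threefold, and let $X \to Y$ and $X' \to Y$ be the double covers
branched along two general quadric sections.
The preimages of the general lines of $Y$ give webs $\sW$ and $\sW'$,
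and a local isomorphism from $X$ to $X'$ over $Y$ is a local equivalence.
The variety $\Gamma$ is birational to $X \times_Y X'$, and over the two quadric sections
we have $(e,e')=(1,2)$ and $(e,e')=(2,1)$.
The covering involutions are the reflections of the webs, and $X_\sW=Y=X'_{\sW'}$.
\end{example}

\section{A dichotomy for self-equivalences}

In Example \ref{examplehwang} the covering involution moves every point along the curves of the web.
We now study local maps that do so for just one of the foliations.

\begin{definition}
Let $g$ be a local equivalence from $(X,\sW)$ to itself, and let $\sW_i$ be a component of $\sW$.
We say that $g$ {\em slides along} $\sW_i$ if there is a local holomorphic section $x \mapsto (C(x),x)$ of $p_i$,
defined on an open subset of the domain of $g$, such that $g(x) \in C(x)$ for all $x$.
\end{definition}

For a general point $x \in X$, denote by $\Theta_i(x)$ the intersection of all the members of $\sW_i$ through $x$.
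It is a finite set, since $\deg p_i \geq 2$. This section is devoted to the following statement.

\begin{proposition} \label{propositiondichotomy}
Suppose that $g$ slides along $\sW_i$.
\begin{enumerate}
\item[a)] We have $g(x) \in \Theta_i(x)$ for $x$ general in the domain of $g$.
\item[b)] Suppose that $h^0(X,-K_X) \geq 4$. Then either $g$ is the identity,
or it is the restriction of an involution $\sigma_i$ of $X$ that maps every member of $\sW_i$ to itself.
There is at most one non-trivial involution with this property.
\end{enumerate}
\end{proposition}

The key point is that two divisors swept out by components of the same degenerate members
have the same ramification. This is where we use that the members have degree two.

\begin{lemma} \label{lemmavertical}
Set $F=\C(\sW_i)$, and let $L \supset F$ be a function field of transcendence degree $n$ over $\C$.
Let $a, a' : \C(\sU_i) \to L$ be two embeddings over $F$.
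Let $v$ be a divisorial valuation of $L$ with value group $\mathbb Z$ that is not trivial on $F$.
Suppose that
$$
v \circ a \circ p_i^* = m \ord_\Sigma, \qquad v \circ a' \circ p_i^* = m' \ord_{\Sigma'}
$$
for prime divisors $\Sigma, \Sigma' \subset X$ and positive integers $m, m'$. Then $m=m'$.
\end{lemma}

\begin{proof}
The restriction of $v$ to $F$ is discrete and its residue field has transcendence degree $n-2$,
so it is divisorial \cite[Lemma 2.45]{KM98}. Let $A \subset F$ be its valuation ring and $s$ a uniformiser.
If we replace $F$ and $L$ by finite extensions and extend $v$, then $m$ and $m'$ are multiplied by the same integer.
So by stable reduction we may suppose that the generic member of $\sW_i$ extends to a stable map
$$
f : \sC \to X
$$
over $A$, without marked points.

A contracted component of the geometric closed fibre would have at least three nodes,
and there would be at least three non-contracted components. This is impossible in degree two.
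So this fibre is either a $\PP^1$ of degree two, or the union of two $\PP^1$ of degree one.
In both cases $f^*K_X$ and $\omega_{\sC/A}$ have the same degree on every component.
Since the fibres are trees of rational curves and $A$ is local, there is an isomorphism
$$
\alpha : f^*K_X \longrightarrow \omega_{\sC/A} \otimes_A \Omega^{n-1}_{A/\C}.
$$
As $p$ is \'etale, the pull-back of $n$-forms is another such isomorphism on the generic fibre.
This fibre is proper and geometrically integral, so the pull-back is equal to $c \alpha$ for some $c \in F^*$.

Let $\xi \in \sC$ be the centre of $v$ with respect to the embedding $a$.
It lies in the closed fibre and maps to the generic point of $\Sigma$,
so its residue field has transcendence degree at least $n-1$.
Thus $\xi$ is a generic point of the closed fibre. In particular $\sC$ is smooth over $A$ at $\xi$,
and $s$ is a uniformiser of $\sO_{\sC,\xi}$.
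Therefore a generator of $\omega_{\sC/A} \otimes \Omega^{n-1}_{A/\C}$ at $\xi$,
seen as an $n$-form of $L$, vanishes to order $v(s)-1$ along $v$.
In the same way a generator of $K_X$ at the generic point of $\Sigma$ vanishes to order $m-1$.
Comparing the two we get
$$
m=v(c)+v(s).
$$
The right hand side does not involve $a$, so it is also equal to $m'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propositiondichotomy}]
Let $\pi, \pi' : \Gamma \to X$ be the correspondence associated to $g$.

{\it Step 1: the members joining $x$ and $g(x)$.}
Consider the closed subset
$$
Z = \{ (u,z) \in \sU_i \times_X \Gamma \ | \ \pi'(z) \text{ lies on the member } q(u) \}.
$$
It dominates $\Gamma$ because $g$ slides along $\sW_i$.
Choose a dense Zariski open subset $X^\circ \subset X$ over which $p_i$ and $\pi$ are finite and \'etale,
and over which $Z$ is a union of connected components of $\sU_i \times_X \Gamma$.
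Fix $x \in X^\circ$. For $z \in \pi^{-1}(x)$ set
$$
\sB(z) = \{ u \in p_i^{-1}(x) \ | \ (u,z) \in Z \}.
$$
These sets are not empty, and $\gamma \sB(z)=\sB(\gamma z)$ for every $\gamma \in \pi_1(X^\circ,x)$.

{\it Step 2: a meridian preserves every $\sB(z)$.}
Let $\gamma$ be a meridian of a prime divisor $\Sigma$.
The $\gamma$-orbit of $z$ corresponds to a general point of a prime divisor $D \subset \Gamma$ over $\Sigma$,
and its length is the ramification index $e$ of $\pi$ along $D$.
If $e=1$, then $\gamma \sB(z)=\sB(\gamma z)=\sB(z)$.

Suppose that $e>1$. By Lemma \ref{lemmalocal} the image $\pi'(D)$ is a divisor and $e' \neq e$.
Let $u \in \sB(z)$, and let $L$ be the function field of the component of $Z$ through $(u,z)$.
The $\gamma$-orbit of $(u,z)$ determines a divisorial valuation $v$ of $L$,
whose restriction to $\C(\Gamma)$ is $k \ord_D$ for some $k>0$.
The two maps
$$
(u,z) \mapsto u, \qquad (u,z) \mapsto (q(u),\pi'(z))
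$$
give embeddings $\C(\sU_i) \to L$ over $\C(\sW_i)$, for which $m=ke$ and $m'=ke'$.
These numbers differ, so by Lemma \ref{lemmavertical} the valuation $v$ is trivial on $\C(\sW_i)$.
Since $q$ is proper, its centre under the first map is a horizontal divisor of $\sU_i$.
The length of the $\gamma$-orbit of $u$ is the ramification index of $p_i$ along this divisor, which is one.
So $\gamma$ fixes every element of $\sB(z)$.

{\it Step 3: proof of a).}
By Remark \ref{remarkmeridian} the set $\sB(z)$ is invariant under $\pi_1(X^\circ,x)$.
This group acts transitively on $p_i^{-1}(x)$, since $\sU_i$ is irreducible.
Hence $\sB(z)=p_i^{-1}(x)$, that is $\pi'(z) \in \Theta_i(x)$.

{\it Step 4: proof of b).}
We claim that $\Theta_i(x)$ has at most two elements for $x$ general. Suppose the contrary.
For a member $C$, let $I_C \subset H^0(X,-K_X)$ be the space of sections vanishing on $C$.
If $C$ passes through $x$, then $I_C$ is the space of sections vanishing on $\Theta_i(x)$, because $-K_X \cdot C=2$.
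So it depends only on $x$, and we obtain a rational map from $X$ to a Grassmannian
that is constant on the general members of $\sW_i$.
By Lemma \ref{lemmabasic},c) it is constant. Thus a section in $I_C$ vanishes on all the general members, and $I_C=0$.
This gives $h^0(X,-K_X) \leq h^0(C,\sO_C(-K_X))=3$, a contradiction.

Suppose that $g$ is not the identity. By a) and the claim we have $\Theta_i(x)=\{x,\sigma_i(x)\}$,
where $\sigma_i$ is a dominant rational map extending $g$.
The $\deg p_i$ members through $x$ pass through the general point $\sigma_i(x)$, so they are all the members through $\sigma_i(x)$.
Hence $\Theta_i(\sigma_i(x))=\Theta_i(x)$ and $\sigma_i$ is a birational involution.
By Lemma \ref{lemmalocal},a) it contracts no divisor.
So it acts on the anticanonical ring and is biregular.
It preserves the general members of $\sW_i$, hence all of them.
Finally any involution with this property sends a general point $x$ into $\Theta_i(x)$, which proves uniqueness.
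\end{proof}

\section{The main results}

\subsection{Arbitrary webs}

\begin{proof}[Proof of Theorem \ref{theoremclassification}]
We use the notation of Section \ref{sectioncorrespondence}.

{\it Step 1: ramification gives a sliding map.}
Suppose that $\pi$ is ramified along a prime divisor $D$ such that $\pi(D)$ is a divisor.
Let $\tau$ generate the local deck transformations of $\pi$ at a general point of $D$.
Choosing a local inverse of $\pi'$ at a nearby general point, we set
$$
g = \pi' \circ \tau \circ (\pi')^{-1}.
$$
This is a local equivalence from $(X',\sW')$ to itself.
It is not the identity, since $(\pi,\pi')$ is generically injective.
By Lemma \ref{lemmalocal},b), applied with $X$ and $X'$ exchanged, it slides along {\em every} component of $\sW'$.

{\it Step 2: proof of a).}
By Proposition \ref{propositiondichotomy},a) all the members of $\sW'$ through a general point $x'$ would pass through $g(x')$.
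This contradicts the hypothesis, so $D$ does not exist and $\pi$ is birational by Remark \ref{remarkmeridian}.
By symmetry $\pi'$ is birational too. Thus $\varphi$ extends to a birational map,
which is an isomorphism in codimension one by Lemma \ref{lemmalocal},a).
It identifies the anticanonical rings, so it is an isomorphism.

For the rest of the proof we work under the hypothesis of b).

{\it Step 3: the map $r' \circ \varphi$ is rational.}
Let $D$, $\tau$ and $g$ be as in Step 1.
By Proposition \ref{propositiondichotomy},b) the map $g$ extends to an involution preserving every member of every component of $\sW'$.
So $\sW'$ has a reflection $\sigma'$, and $\pi' \circ \tau=\sigma' \circ \pi'$.
Hence $r' \circ \pi'$ is invariant under $\tau$.
This holds for every such $D$, so the meridians act trivially on the set of branches of the multivalued map
$r' \circ \pi' \circ \pi^{-1}$.
By Remark \ref{remarkmeridian} there is only one branch, and $r' \circ \varphi$ extends to a rational map
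$$
h : X \dashrightarrow X'_{\sW'}.
$$

{\it Step 4: the map $h$ factors through $X_\sW$.}
Suppose that $\sW$ has a reflection $\sigma$.
Let $\sW'_j$ be a component of $\sW'$, and choose a diagram \eqref{diagramlift} in which it appears.
We also write $\pi$ and $\pi'$ for the maps from $V$ to $X$ and $X'$.
A general fibre of $V \dashrightarrow B$ dominates a member of $\sW$, and this member is preserved by $\sigma$.
So for a general point $z \in V$ there is a point $\tilde z$ in the same fibre such that $\pi(\tilde z)=\sigma(\pi(z))$.
The action of $\sigma$ on $\sU$ lifts to a local isomorphism of $V$ sending $z$ to $\tilde z$.
It commutes with the map to $\sW$, hence with the map to $B$, since $B \dashrightarrow \sW$ is generically \'etale.
Transporting it by $\pi'$ we get a local self-equivalence $g_j$ of $(X',\sW')$ that slides along $\sW'_j$.
By Proposition \ref{propositiondichotomy},b) it is the identity or the involution $\sigma'_j$, and we have
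\begin{equation} \label{equationsigma}
h(\sigma(\pi(z)))=r'(g_j(\pi'(z))).
\end{equation}

If $\sW'$ has a reflection $\sigma'$, then $\sigma'_j=\sigma'$ by uniqueness, and \eqref{equationsigma} gives $h \circ \sigma=h$.
Otherwise $r'$ is the identity and \eqref{equationsigma} reads $h \circ \sigma=g_j \circ h$.
Then $g_j$ does not depend on $j$. If it were not the identity, it would be a reflection of $\sW'$.
So again $h \circ \sigma=h$.

{\it Step 5: conclusion.}
We have found a rational map $\psi : X_\sW \dashrightarrow X'_{\sW'}$ such that $\psi \circ r=r' \circ \varphi$.
The same construction for $\varphi^{-1}$ gives its inverse.
By Lemma \ref{lemmalocal},a) neither of them contracts a divisor.
The varieties $X_\sW$ and $X'_{\sW'}$ are normal and $\mathbb Q$-factorial of Picard number one.
So the strict transform of an ample divisor is ample and has the same section ring.
Thus $\psi$ is an isomorphism.
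\end{proof}

\subsection{The complete web}

It remains to show that a complete web has no reflection. We start with the fixed locus.

\begin{lemma} \label{lemmafixed}
Let $\sigma \neq \mathrm{id}$ be an involution of $X$ that maps every member of a component $\sW_i$ to itself.
\begin{enumerate}
\item[a)] The divisorial part of the fixed locus of $\sigma$ is a smooth irreducible divisor $R \in |-K_X|$.
\item[b)] Through a general point of $R$ pass at least two members of $\sW_i$, and $\sigma$ acts non-trivially on each of them.
\end{enumerate}
\end{lemma}

\begin{proof}
On a general member $C$ the involution has exactly two fixed points.
By Lemma \ref{lemmabasic},a) they lie on the divisorial part $R$ of the fixed locus.
The divisor $R$ is smooth and ample, hence irreducible.
At these points $\sigma$ acts by $-1$ on the tangent line of $C$, so the intersection is transversal and $R \cdot C=2$.
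As the Picard group of $X$ is $\mathbb Z$, we get a).

By adjunction $K_R$ is trivial, so $R$ is not uniruled.
Let $\overline{\sW}_i$ be the closure of $\sW_i$ in the Hilbert scheme.
The boundary $\overline{\sW}_i \setminus \sW_i$ has dimension at most $n-2$,
so every divisor contained in the union of the corresponding curves is uniruled.
Thus none of these curves passes through a general point $b \in R$.
Hence $p_i$ is proper and \'etale over a neighbourhood of $b$, and there are $\deg p_i \geq 2$ members through $b$.
None of them is contained in $R$, again because $R$ is not uniruled. This proves b).
\end{proof}

\begin{proposition} \label{propositionnewconic}
Suppose that $-K_X$ is very ample, and let $\sigma$ be as in Lemma \ref{lemmafixed}.
Then through a general point of $X$ passes a smooth rational curve $C$ with trivial normal bundle such that $\sigma(C) \neq C$.
\end{proposition}

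The idea is to smooth two invariant conics to a family of invariant rational quartics through $x$.
These pass automatically through $\sigma(x)$, so Mori's bend-and-break argument \cite[II.5]{Kol96} applies.

\begin{proof}
Let $x \in X$ be general. Then $\sigma(x) \neq x$, and every rational curve of degree at most four through $x$ is free \cite[II.3]{Kol96}.
So such a curve has degree at least two, and if equality holds it is a smooth conic with trivial normal bundle.
Arguing by contradiction, we assume that $\sigma$ preserves all the conics through $x$.

{\it Step 1: a family of invariant quartics.}
Let $C_1$ be a member of $\sW_i$ through $x$, and let $b \in C_1 \cap R$.
This is a general point of $R$, so by Lemma \ref{lemmafixed} there is a member $C_2 \neq C_1$ through $b$.
Glueing $C_1$ and $C_2$ at $b$ gives a stable map $f_0$ of genus zero and degree four.
It has no automorphisms, and it is unobstructed because both components are free.
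So the space $\overline{M}$ of unpointed stable maps is smooth at $[f_0]$,
and the reducible curves form a smooth divisor $\Delta$ with normal space $T_bC_1 \otimes T_bC_2$.

The involution $\sigma$ acts on $\overline{M}$ and fixes $[f_0]$.
It acts by $-1$ on $T_bC_1$ and on $T_bC_2$, hence trivially on this normal space.
So the germ $\Phi$ of its fixed locus at $[f_0]$ is smooth and transversal to $\Delta$.
Moving $b$ in $R$ we see that $\dim (\Phi \cap \Delta) \geq n-1$, so $\dim \Phi \geq n$.
The universal curve over $\Phi$ has dimension at least $n+1$.
Hence the fibre of its evaluation map over $x$ has positive dimension at the point $x \in C_1$.

Near this point the fibre meets the preimage of $\Delta$ only over $[f_0]$.
Indeed, since $p$ is \'etale, the first component of such a reducible curve is $C_1$.
Its node is a fixed point of $\sigma$ on $C_1$ close to $b$, so it is $b$, and then the second component is $C_2$.

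Thus there is an irreducible projective curve through $[f_0]$ in the fixed locus of $\sigma$ on $\overline{M}$,
whose members pass through $x$ and whose general member is irreducible.
After a finite base change we obtain a family of stable maps
$$
\xymatrix{ S \ar[d] \ar[r]^{f} & X \\ T & }
$$
over a smooth projective curve, together with a section $s \subset S$ such that $f(s)=x$.
The surface $S$ is normal and irreducible. Its image contains $C_1 \cup C_2$, so $f(S)$ is a surface.

The general member has no automorphisms, so on the generic fibre there is a unique automorphism $\iota$ with $f \circ \iota=\sigma \circ f$.
By uniqueness of stable limits it extends to $S$.
The section $\tilde s=\iota(s)$ is contracted to $\sigma(x)$, so it is disjoint from $s$.

{\it Step 2: the two sections meet the same component of every fibre.}
Fix $t \in T$. Suppose first that $s(t)$ is a node of $S_t$ or lies on a contracted component.
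By stability at least two non-contracted components then have images passing through $x$.
Both have degree at least two, so $S_t$ has exactly these two components and $s(t)$ is their intersection.
But $\iota$ fixes this node, which contradicts $\sigma(x) \neq x$.

So $s(t)$ is a smooth point of $S_t$ on a non-contracted component $P$.
Suppose that $\iota(P) \neq P$. Then $S_t=P \cup \iota(P)$, and $C=f(P)$ is a conic through $x$.
By our assumption $f(\iota(P))=\sigma(C)=C$, so $f(S_t)=C$.
Since the normal bundle of $C$ is trivial, a Euclidean neighbourhood of $C$ is fibred over a polydisc by deformations of $C$.
Any connected compact curve in this neighbourhood is a fibre.
Thus $f(S_{t'})=C$ for all $t'$ close to $t$, which is impossible as $f(S)$ is a surface.
Hence $\iota(P)=P$.

{\it Step 3: conclusion.}
By Step 2 the divisor $s-\tilde s$ is Cartier and has degree zero on every component of every fibre.
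The fibres are trees of rational curves, so $\sO_S(s-\tilde s)$ is a pull-back from $T$. Therefore
$$
0=(s-\tilde s)^2=s^2+\tilde s^2.
$$
Yet $s$ and $\tilde s$ are contracted by the generically finite morphism $f$,
so their self-intersections are negative by the Hodge index theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremmain}]
By Proposition \ref{propositionnewconic} neither $\sW$ nor $\sW'$ has a reflection.
So $X_\sW=X$ and $X'_{\sW'}=X'$, and we conclude by Theorem \ref{theoremclassification},b).
\end{proof}

\section{Morphisms between Fano manifolds}

\begin{proof}[Proof of Corollary \ref{corollarymorphisms}]
The morphism $f$ is finite, since $X$ has Picard number one.
Let $\sW'$ be a web on $X'$. As in \cite{HM03} we pull it back to $X$.
The scheme $X \times_{X'} \sU'$ is \'etale over $X$, hence smooth.
By generic smoothness the preimage of a general member of $\sW'$ is a smooth curve with trivial normal bundle.
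If $C$ is one of its components, adjunction gives
$$
2-2g(C)=-K_X \cdot C>0.
$$
So these components are rational. They are the general members of a web $\sW$ on $X$,
and the germ of $f$ at a general point is a local equivalence from $(X,\sW)$ to $(X',\sW')$.

Theorem \ref{theoremclassification},b) gives $r' \circ f=\psi \circ r$ with $\psi$ an isomorphism, so
$$
\deg r' \cdot \deg f=\deg r \leq 2.
$$
If $\deg f=1$, then $f$ is an isomorphism.
Otherwise $r'$ is the identity and $f$ is the quotient by the reflection of $\sW$.
By Lemma \ref{lemmafixed},a) it is then ramified along a smooth divisor $R \in |-K_X|$.
The Hurwitz formula yields
$$
f^*(-K_{X'}) \sim -K_X+R \sim 2R=f^*(f(R)).
$$
As the Picard group of $X'$ is $\mathbb Z$, the smooth divisor $f(R)$ belongs to $|-K_{X'}|$.
\end{proof}

\begin{remark}
The double covers in Example \ref{examplehwang} show that the second case of the corollary occurs.
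They also show that the quotients in Theorem \ref{theoremclassification},b) cannot be omitted.
\end{remark}

\end{document}
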